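\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\em #1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cx{{\mathbb C}}
\newcommand\nn{{\mathbb N}}
\newcommand\cxi{\mathrm{i}}
\newcommand\al{\alpha}
\newcommand\Om{\Omega}
\newcommand\co[1]{\overline{#1}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Harm{\operatorname{Harm}}
\newcommand\spn{\operatorname{span}}

\begin{document}

\title{Association schemes from complex spherical designs\\ without harmonic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: Roy and Suda showed that a design on the complex unit sphere carries a commutative association scheme if it has few inner products for its strength. Their proof rests on harmonic polynomials and Koornwinder's addition theorem. We give a short proof from the invariance of the measure under unitary maps and complex conjugation. It covers every case that their argument covers. Their statement also includes a boundary case, concerning tight designs, which their argument misses. We settle that case for rectangular index sets and for degree at most three, and leave the rest of it open.

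\tableofcontents

\section{Introduction}

In 1977, Delsarte, Goethals and Seidel \cite[Theorem 7.4]{dgs} proved that a real spherical $t$-design with $s$ inner products carries an association scheme whenever $t\geq 2s-2$. Roy and Suda \cite{rs} found the counterpart for the unit sphere of $\cx^d$, where the strength of a design is a set of bidegrees and the schemes need not be symmetric. Their Theorem 6.1 asserts that a $\cU*\cU$-design $X$ of degree $s$ has $|\cU|\leq s+1$, carries a commutative scheme if $|\cU|\geq s$, and is tight if $|\cU|=s+1$. This theorem has since been applied to digraph eigenvalues \cite{gs}, and Okuda \cite{okuda} has given a criterion of the same kind for compact homogeneous spaces.

The proof in \cite{rs} constructs the primitive idempotents of the scheme. To do so it splits the polynomials on the sphere into orthogonal harmonic spaces, introduces Jacobi polynomials and characteristic matrices, and connects them by Koornwinder's addition theorem \cite{koo}. We show that the theorem needs none of this. It is enough to multiply the matrices with entries $(x^*y)^k(y^*x)^l$. Each entry of such a product is an integral over the sphere. Unitary invariance shows that the integral depends only on $x^*y$, and complex conjugation shows that the two factors commute.

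The ingredients have precedents. Replacing a sum over a design by an invariant integral is a standard device for real designs, used for example by Cohn and Kumar \cite{ck}; see also Godsil's theory of polynomial spaces \cite{godsil}. Proving commutativity by a symmetry that interchanges two points is Gelfand's trick, in the form used by Selberg \cite{sel}. The final dimension count, and the embedding of polynomials into functions on $X$, come from \cite{dgs,rs}. Our contribution is to combine these so that no special functions or idempotents appear. The longer route of \cite{rs} does yield more, namely formulas for the idempotents.

One qualification is necessary. If $|\cU|=s$ and $X$ is tight, then one of the matrices taken as a basis in \cite{rs} is zero, so the argument there does not apply. This case really occurs (Example~\ref{ex:hoggar}). We prove part of it. \emph{We do not prove the assertion of \cite{rs} when $X$ is tight, $|\cU|=s\geq4$, and $\cU$ has more than one maximal element.} We know neither a proof nor a counterexample in that situation.

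Our results are the following:
\begin{itemize}
\item Theorem~\ref{thm:main}, which is \cite[Theorem 6.1]{rs} in all the cases proved there;
\item Theorem~\ref{thm:antipodal}, which is the whole of the criterion \cite[Theorem 8.1(ii)]{rs} for antipodal designs; and
\item Theorem~\ref{thm:tight}, which settles the missing case when $\cU$ has one maximal element or $s\leq3$.
\end{itemize}

Section~\ref{sec:designs} fixes the definitions, and Section~\ref{sec:schemes} contains the new proof. Section~\ref{sec:antipodal} applies the same lemma to antipodal designs. Section~\ref{sec:tight} deals with the missing case and is not needed for the other results. References to \cite{rs} are to the arXiv version of April 2011.

\section{Polynomials and designs on the unit sphere}\label{sec:designs}

Let $\Om(d)$ be the unit sphere of $\cx^d$, with its uniform probability measure $\mathrm{d}z$. We assume $d\geq2$, as is implicit in \cite{rs}. Write $\Hom(k,l)$ for the space of functions on $\Om(d)$ given by polynomials that are homogeneous of degree $k$ in $z$ and of degree $l$ in $\co z$. Its dimension is $\binom{d+k-1}{k}\binom{d+l-1}{l}$, and we take it to be zero if an index is negative. Put
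\[
m_{k,l}:=\dim\Hom(k,l)-\dim\Hom(k-1,l-1),
\]
a positive number for $(k,l)\in\nn^2$. This is the number written $\dim\Harm(k,l)$ in \cite{rs}.

A \defn{lower set} is a finite nonempty subset of $\nn^2$ that is closed under decreasing either coordinate. For a lower set $\cT$, a finite nonempty set $X\subseteq\Om(d)$ is a \defn{$\cT$-design} if
\[
\frac1{|X|}\sum_{z\in X}f(z)=\int_{\Om(d)}f(z)\dd z
\qquad\text{for all } f\in\Hom(k,l),\ (k,l)\in\cT .
\]
Throughout, $\cU$ is a lower set, and
\[
\cU*\cU:=\{(k+l',\,l+k'):(k,l),(k',l')\in\cU\},\qquad
V_\cU:=\sum_{(k,l)\in\cU}\Hom(k,l).
\]
Note that $\cU*\cU$ is unchanged by swapping the two coordinates. A $\cU*\cU$-design $X$ is \defn{tight} (with respect to $\cU$) if $|X|=\sum_{(k,l)\in\cU}m_{k,l}$.

Tightness simply means $|X|=\dim V_\cU$, because
\begin{equation}\label{eqn:dim}
\dim V_\cU=\sum_{(k,l)\in\cU}m_{k,l}.
\end{equation}
Indeed, the spaces $\Hom(k,l)$ with a fixed value of $k-l$ are nested, since $z^*z=1$. Spaces with different values of $k-l$ are independent, since $z\mapsto e^{\cxi\theta}z$ acts on $\Hom(k,l)$ as the scalar $e^{\cxi(k-l)\theta}$. So $V_\cU$ is the direct sum of the largest space on each diagonal of $\cU$, and the sum in \eqref{eqn:dim} telescopes along each diagonal.

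\section{Association schemes}\label{sec:schemes}

Let $\al_1,\ldots,\al_s$ be the values of $x^*y$ for distinct $x,y\in X$, and let $\al_0=1$. The number $s$ is the \defn{degree} of $X$. Let $A_i$ be the $(0,1)$-matrix, indexed by $X$, of the relation $x^*y=\al_i$. Then
\[
\cA:=\spn\{A_0,\ldots,A_s\}
\]
has dimension $s+1$, and consists of the matrices whose $(x,y)$-entry depends only on $x^*y$. We have $A_0=I$, the $A_i$ sum to the all-ones matrix $J$, and transposition permutes them. We say that $X$ \defn{carries an association scheme} if, in addition, $\cA$ is commutative and closed under multiplication.

Call $B,C\in\cA$ \defn{compatible} if $BC=CB\in\cA$. This condition is linear in each of $B$ and $C$. So $X$ carries a scheme as soon as $\cA$ has a spanning set in which any two members, equal or not, are compatible. We will use the matrices
\[
B_{k,l}:=\big((x^*y)^k(y^*x)^l\big)_{x,y\in X}\in\cA,
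\qquad
\cM:=\spn\{B_{k,l}:(k,l)\in\cU\}.
\]

\begin{lemma}\label{lem:key}
Let $X$ be a $\cU*\cU$-design. Then:
\begin{enumerate}[(i)]
\item If $(k+l',l+k')\in\cU*\cU$, then $B_{k,l}$ and $B_{k',l'}$ are compatible. In particular, any two matrices in $\cM$ are compatible.
\item $\dim\cM=|\cU|$.
\item If $I\in\cM$, then $X$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[(i)]
\item Put $f(t)=t^k\co t^{\,l}$ and $g(t)=t^{k'}\co t^{\,l'}$. For arbitrary $x,y\in\Om(d)$, define
\[
c_{f,g}(x,y):=\int_{\Om(d)}f(x^*z)\,g(z^*y)\dd z .
\]
The integrand lies in $\Hom(k+l',l+k')$. Hence the $(x,y)$-entry of $B_{k,l}B_{k',l'}$ is $|X|\,c_{f,g}(x,y)$, and likewise that of $B_{k',l'}B_{k,l}$ is $|X|\,c_{g,f}(x,y)$.

Two pairs of unit vectors with the same inner product differ by a unitary map, and unitary maps preserve $\mathrm{d}z$. So $c_{f,g}(x,y)$ depends only on $x^*y$, which gives $B_{k,l}B_{k',l'}\in\cA$.

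The pair $(\co y,\co x)$ has the same inner product as $(x,y)$. Using this, and then the substitution $z\mapsto\co z$, we get
\[
c_{f,g}(x,y)=c_{f,g}(\co y,\co x)
=\int_{\Om(d)}f(z^*y)\,g(x^*z)\dd z=c_{g,f}(x,y).
\]
So the two matrices commute.

\item For $p\in V_\cU$, the design property gives
\[
\frac1{|X|}\sum_{z\in X}|p(z)|^2=\int_{\Om(d)}|p(z)|^2\dd z .
\]
Therefore restriction $V_\cU\to\cx^X$ is injective. Row $x$ of $\sum_{\cU}c_{k,l}B_{k,l}$ is the restriction of the function $z\mapsto F(x^*z)$ in $V_\cU$, where $F(t)=\sum_{\cU}c_{k,l}t^k\co t^{\,l}$. If that row is zero, then $F(x^*z)=0$ on all of $\Om(d)$. As $d\geq2$, the values $x^*z$ fill the unit disc, so every $c_{k,l}$ is zero.

\item If $I\in\cM$, then every row of $I$ is the restriction of a function in $V_\cU$. The injection $V_\cU\to\cx^X$ is then onto, and $|X|=\dim V_\cU$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:main}
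Let $X$ be a $\cU*\cU$-design of degree $s$. Then:
\begin{enumerate}[(i)]
\item $|\cU|\leq s+1$.
\item If $|\cU|=s+1$, or if $|\cU|=s$ and $X$ is not tight, then $X$ carries an association scheme.
\item If $|\cU|=s+1$, then $X$ is tight.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}(ii), $\cM$ is a subspace of dimension $|\cU|$ in the $(s+1)$-dimensional space $\cA$. This proves (i). If $|\cU|=s+1$, then $\cM=\cA$ contains $I$, and (iii) follows from Lemma~\ref{lem:key}(iii). If $|\cU|=s$ and $X$ is not tight, then $I\notin\cM$. So $\cA=\cM+\cx I$ in both cases of (ii). Since $I$ is compatible with every matrix in $\cA$, Lemma~\ref{lem:key}(i) proves (ii).
\end{proof}

\begin{remark}
The assumption $d\geq2$ cannot be dropped. For $\cU=\{0,1\}^2$, the cube roots of unity form a $\cU*\cU$-design of degree $2$ in $\Om(1)$, contrary to (i).
\end{remark}

\section{Association schemes from antipodal designs}\label{sec:antipodal}

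Sometimes several of the $A_j$ are known in advance to be compatible with all of $\cA$. Suppose, for instance, that $\omega X=X$ for a root of unity $\omega=\al_j$. Then $A_jA_i$ and $A_iA_j$ both equal the matrix of the relation $x^*y=\omega\al_i$. Such matrices can play the part that $I$ played above. Write
\[
p_{i,j}(x,y):=(A_iA_j)_{xy}=|\{z\in X:x^*z=\al_i,\ z^*y=\al_j\}| .
\]

\begin{theorem}\label{thm:antipodal}
Let $X$ be a $\cU*\cU$-design of degree $s$, and let $\Lambda\subseteq\{1,\ldots,s\}$ have size $|\cU|$. Suppose that, whenever $i$ or $j$ lies outside $\Lambda$, the number $p_{i,j}(x,y)$ equals $p_{j,i}(x,y)$ and is determined by $i$, $j$ and $x^*y$. If the matrix $(\al_i^k\,\co{\al_i}^{\,l})_{i\in\Lambda,\,(k,l)\in\cU}$ is nonsingular, then $X$ carries an association scheme.
\end{theorem}

\begin{proof}
We have $B_{k,l}=\sum_{i=0}^s\al_i^k\,\co{\al_i}^{\,l}A_i$. By nonsingularity, $\cM$ and the $A_j$ with $j\notin\Lambda$ together span $\cA$. By hypothesis, each such $A_j$ is compatible with all of $\cA$. Now apply Lemma~\ref{lem:key}(i).
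\end{proof}

In \cite{rs} the nonsingularity is stated for Jacobi polynomials $g_{k,l}$ in place of monomials. The two conditions are equivalent, because $g_{k,l}$ is a nonzero multiple of $t^k\co t^{\,l}$ plus a combination of the $t^{k-r}\co t^{\,l-r}$ with $r\geq1$, and $\cU$ is a lower set.

\section{Association schemes from tight designs}\label{sec:tight}

When $|\cU|=s$, the proof in \cite{rs} starts from $s$ mutually orthogonal projections $F_{k,l}=|X|^{-1}(g_{k,l}(x^*y))_{x,y}$ of ranks $m_{k,l}$. It adjoins $I-\sum_\cU F_{k,l}$ and takes the result as a basis of $\cA$. The adjoined matrix is zero exactly when $X$ is tight, so the argument there covers the same cases as Theorem~\ref{thm:main}.

\begin{example}\label{ex:hoggar}
In \cite[Example 10.2]{rs}, the theorem is applied with $\cU=\{0,1\}^2$ to a set of $63$ points in $\Om(7)$ derived from Hoggar's equiangular lines. The inner products are $\frac14$, $-\frac12$ and $\frac{-1\pm3\cxi}{8}$, so $s=|\cU|=4$. The design is tight, since $1+7+7+48=63$. Explicitly,
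\[
\sum_{(k,l)\in\cU}g_{k,l}(t)=56\,t\co t+7(t+\co t)-7
\]
equals $63$ at $t=1$ and vanishes at all four inner products, so $\sum_\cU F_{k,l}=I$. This particular set is known to carry a scheme (see \cite[Section 6]{glms}), and it is covered by the next theorem.
\end{example}

\begin{theorem}\label{thm:tight}
Let $X$ be a $\cU*\cU$-design of degree $s=|\cU|$, tight or not. Then $X$ carries an association scheme in each of the following cases:
\begin{enumerate}[(i)]
\item $\cU=\{0,\ldots,a\}\times\{0,\ldots,b\}$ for some $a,b\in\nn$.
\item $s\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $I\notin\cM$, then $\cA=\cM+\cx I$ and we finish as before. So assume
\begin{equation}\label{eqn:identity}
I=\sum_{(k,l)\in\cU}c_{k,l}B_{k,l}.
\end{equation}
Recall that $\cM$ has codimension one in $\cA$. Let $G=B_{1,0}$ be the Gram matrix of $X$, and let $\circ$ denote the entrywise product.

\begin{enumerate}[(i)]
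\item Here $\cU*\cU=\{0,\ldots,a+b\}^2$. First, $c_{a,b}\neq0$. Otherwise $V_{\cU\setminus\{(a,b)\}}$ would restrict onto $\cx^X$. By \eqref{eqn:dim} it is a proper subspace of $V_\cU$, so this contradicts the injectivity of restriction on $V_\cU$.

We claim that $B_{a+1,l}\notin\cM$ for some $l<b$. Suppose not. Multiplying \eqref{eqn:identity} entrywise by $G$ gives $I=\sum_\cU c_{k,l}B_{k+1,l}$. Since $c_{a,b}\neq0$, it follows that $B_{a+1,b}\in\cM$ as well, and so $G\circ\cM\subseteq\cM$. As $J\in\cM$, all entrywise powers of $G$ lie in $\cM$. These span $\cA$ by Lagrange interpolation, which is a contradiction. The same argument with $\co G$ shows that $B_{k,b+1}\notin\cM$ for some $k<a$.

Let $N=B_{a+1,l}$ and $N'=B_{k,b+1}$ be these two matrices, so that
\[
\cA=\cM+\cx N=\cM+\cx N'.
\]
Let $(p,q)\in\cU$. By Lemma~\ref{lem:key}(i), $N$ is compatible with itself, and with $B_{p,q}$ if $q<b$. If $p<a$, the same lemma shows that $N'$ is compatible with $B_{p,q}$; hence so is $N\in\cM+\cx N'$. Finally, by \eqref{eqn:identity}, $B_{a,b}$ is a combination of $I$ and the other $B_{p,q}$. Thus $N$ is compatible with itself and with all of $\cM$, and $X$ carries a scheme.

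\item The only lower set of size at most $3$ not covered by (i) is $\cU=\{(0,0),(1,0),(0,1)\}$. We show that \eqref{eqn:identity} is then impossible. Put $n=|X|$.

The matrices $J,G,G^T$ form a basis of $\cM$. Transposing \eqref{eqn:identity} gives $c_{1,0}=c_{0,1}$, and this coefficient is nonzero because $n>1$. So $G+G^T\in\spn\{I,J\}$, and the three inner products have the same real part $\rho$. They are closed under conjugation, so they are $\rho$ and $\rho\pm\cxi\beta$ with $\beta>0$. Hence $S=(G-G^T)/(2\cxi\beta)$ is a skew-symmetric matrix with entries $0,\pm1$.

The design property gives $\sum_{z\in X}z=0$, $\sum_{z\in X}zz^T=0$ and $\sum_{z\in X}zz^*=\frac nd I_d$. Therefore $SJ=0$, $GG^T=G^TG=0$ and $G^2=\frac ndG$, and so
\[
SS^T=\frac{n}{4d\beta^2}(G+G^T)\in\spn\{I,J\}.
\]
Let $r$ and $-\lambda$ be the diagonal and off-diagonal entries of $SS^T$. Both are integers, and $r=(n-1)\lambda$ because the row sums vanish. But $r$ is the number of nonzero entries in each row of $S$. All three inner products occur, so $0<r<n-1$, a contradiction. \qedhere
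\end{enumerate}
\end{proof}

It remains open, as far as we know, whether a tight design of degree $s=|\cU|\geq4$ must carry a scheme when $\cU$ is not a rectangle. The proof of (ii) uses integrality, which suggests that this question is partly arithmetic.

\end{document}
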